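\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newenvironment{remarkbox}[1][]{%
  \begin{remark}[#1]\pushQED{\qed}}{\popQED\end{remark}}
\newtheorem{definition}[equation]{Definition}
\newenvironment{definitionbox}[1][]{%
  \begin{definition}[#1]\pushQED{\qed}}{\popQED\end{definition}}
\newtheorem{notation}[equation]{Notation}
\newenvironment{notationbox}[1][]{%
  \begin{notation}[#1]\pushQED{\qed}}{\popQED\end{notation}}
\newtheorem{discussion}[equation]{Discussion}
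\newenvironment{discussionbox}[1][]{%
  \begin{discussion}[#1]\pushQED{\qed}}{\popQED\end{discussion}}

\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\define}[1]{{\bf #1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The cone of Betti sequences over a hypersurface ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to scalar multiple, the Betti sequences of the modules of each
depth over an arbitrary hypersurface local ring. This proves a conjecture of
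Berkesch, Erman, Kummini and Sam.
\end{abstract}

\maketitle

\section{Introduction}

The numerical invariants of free resolutions become much more tractable when
they are considered up to a scalar. For graded modules over a polynomial ring,
this was foreseen by M.~Boij and J.~S\"oderberg~\cite{BS} and established by
D.~Eisenbud and F.-O.~Schreyer~\cite{ES}. C.~Berkesch, D.~Erman, M.~Kummini and
S.~Sam took up the local problem in~\cite{BEKS}. Over a regular local ring, they
found all rays that contain the Betti sequence of a module of a given depth.

For a hypersurface ring of embedding dimension $n$ and multiplicity $d$, they
conjectured \cite[Conjecture~1.6]{BEKS} that the closure of the cone of Betti
sequences is the $(n+1)$-dimensional cone spanned by
\begin{equation}\label{eqn:rays}
\epsilon_0, \qquad \epsilon_i+\epsilon_{i+1} \quad (0 \le i \le n-2), \qquad
\frac1d\,\epsilon_{n-2}+\sum_{i \ge n-1}\epsilon_i, \qquad
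\frac{d-1}{d}\,\epsilon_{n-2}+\sum_{i \ge n-1}\epsilon_i .
\end{equation}
(The notation is in Definition~\ref{definition:cone}.) They showed that this
cone contains every Betti sequence, and they proved the conjecture for $n=2$ and
in the limit $d \to \infty$. The difficulty lies in approaching the last two
rays over a fixed ring, and the problem is listed as open in \cite[\S 3]{ErS}.
There are related results for graded quadrics. Binary quadrics are treated
in~\cite{BBEG}, the cone over a smooth conic is covered by \cite[\S 6]{KS}, and
pure resolutions over quadrics of odd rank in characteristic zero are
constructed in~\cite{SV}. As far as we know, no case with $n \ge 3$ and
$d \ge 3$ had been settled.

Here we prove the conjecture for all $n$ and $d$, with no assumption on the
characteristic, the residue field or the singular locus.
Theorem~\ref{theorem:main} is more precise than the conjecture. It decides which
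rays, including those on the boundary, come from modules of each depth, and
which come from Cohen--Macaulay modules. It is thus the full analogue of
\cite[Theorem~1.1]{BEKS}. The conjecture is deduced in
Corollary~\ref{corollary:conjecture}, and \S\ref{section:example} works out the
case of a triple point of a surface.

Our argument has a parallel in the work of Kummini and Sam on rational normal
curves~\cite{KS}. They stop a resolution at its maximal Cohen--Macaulay syzygy,
keep track of a finer invariant of that syzygy, and produce extremal examples by
transporting modules from the polynomial ring in two variables, which is a
finite cover of their ring. We do not have such a cover. Instead we let the two
variables act as commuting matrices, one of which is a $d$th root of the
equation. These roots are due to Backelin and Herzog~\cite{BaH} and to Herzog,
Ulrich and Backelin~\cite{HUB}, who used them to construct Ulrich modules. The
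new point is Proposition~\ref{proposition:nearlyfree}, which provides Ulrich
modules that are nearly free, in a sense that allows us to attach them to the
end of a finite resolution. Altering one end of a resolution while keeping the
other is also the theme of Bruns's theorem~\cite{Bruns}, although we do not use
it.

\section{Preliminaries}

Throughout, $(R,\frakn)$ is a regular local ring of dimension $n \ge 2$ and
$f \in \frakn^d \setminus \frakn^{d+1}$ with $d \ge 2$. The ring $Q = R/(f)$ is
Gorenstein of dimension $n-1$ and multiplicity $d$, and $\frakm$ is its maximal
ideal. Unless we say otherwise, modules are finitely generated $Q$-modules. We
write $M^* = \Hom_Q(M,Q)$, and $\Omega^i M$ for the $i$th syzygy in a minimal
free resolution. The codimension of $M$ is $n-1-\dim M$, and is infinite if
$M=0$. A module is \define{perfect} if it is nonzero, Cohen--Macaulay and of
finite projective dimension; its projective dimension then equals its
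codimension. See \cite{BrH} for the standard facts on depth and multiplicity.

\begin{definitionbox}\label{definition:cone}
Let $\WW = \prod_{i \ge 0} \QQ$, with the product topology and coordinate
vectors $\epsilon_i$. The \define{Betti sequence} of $M$ is
$b(M) = (b_i(M))_{i \ge 0} \in \WW$, where $b_i(M)$ is the minimal number of
generators of $\Omega^i M$. Put $\beta(M) = \sum_i b_i(M)$. The
\define{cone of Betti sequences} $\BB(Q) \subset \WW$ consists of the
nonnegative rational combinations of the $b(M)$.

Let $e(M)$ be the $(n-1)$-dimensional multiplicity of $M$, and put
$\rank M = e(M)/d$. This rational number is additive in exact sequences, and is
zero exactly when $\codim M>0$. The \define{rank sequence} of $M$ is
$r(M) = (r_i(M))_{i \ge 0} \in \WW$, where $r_i(M) = \rank \Omega^i M$.
\end{definitionbox}

Define $\Sigma \colon \WW \to \WW$ by $(\Sigma \bw)_i = w_i + w_{i+1}$. By
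additivity, $b(M) = \Sigma\, r(M)$. In general $b(M)$ does not determine $r(M)$,
and it is the finer invariant $r(M)$ that we will classify. For $p \ge 0$ and
$\theta \in \QQ$, set
\[
\omega_p(\theta) = \sum_{j \ge 0}
\big(\theta\, \epsilon_{p+2j} + (1-\theta)\, \epsilon_{p+2j+1}\big), \qquad
\omega_p^- = \omega_p\big(\tfrac1d\big), \qquad
\omega_p^+ = \omega_p\big(\tfrac{d-1}{d}\big).
\]
For $i,p \ge 1$ we have
\begin{equation}\label{eqn:sigma}
\Sigma \epsilon_0 = \epsilon_0, \qquad
\Sigma \epsilon_i = \epsilon_{i-1}+\epsilon_i, \qquad
\Sigma\, \omega_p(\theta) = \theta\, \epsilon_{p-1} + \sum_{j \ge p} \epsilon_j .
\end{equation}

\begin{discussionbox}[Maximal Cohen--Macaulay modules over $Q$]
\label{discussion:mcm}
A \define{reduced matrix factorization} of size $b \ge 1$ is a pair
$(\varphi,\psi)$ of $b \times b$ matrices with entries in $\frakn$ such that
$\varphi\psi = \psi\varphi = f$. By \cite[\S\S 5, 6]{Eis}, the nonzero maximal
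Cohen--Macaulay modules without free summands are exactly the cokernels
$N = \coker \varphi$ of such matrices, and the minimal free resolution of $N$
alternates between $\varphi$ and $\psi$. Thus $b_i(N) = b$ for all $i$, and
$\Omega^1 N = \coker\psi$. Since $\Tor_i(N,-) \cong \Tor_{i+2}(N,-)$ for
$i \ge 1$, we get
\begin{equation}\label{eqn:torvanishing}
\Tor_i^Q(N,X) = 0 \qquad \text{for $i \ge 1$, whenever $\pdim X < \infty$.}
\end{equation}
Also $\Ext^i_Q(N,Q)=0$ for $i \ge 1$, and $N^*$ is the cokernel of the transpose
of $\varphi$. It has no free summands, and has the same rank and Betti numbers
as $N$.

The multiplicity of a maximal Cohen--Macaulay module is at least its minimal
number of generators; the module is called \define{Ulrich} if they are equal.
Applying this to $N$ and $\Omega^1 N$, whose ranks add up to $b$, gives
\begin{equation}\label{eqn:theta}
r(N) = b\, \omega_0(\theta) \qquad \text{with} \qquad
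\tfrac1d \le \theta \le \tfrac{d-1}{d}.
\end{equation}
The two extremes mean that $N$, respectively $\Omega^1 N$, is Ulrich.

It follows that the Betti sequences of modules of depth $n-1$ are, up to scalar
multiple, the nonzero nonnegative combinations of $\epsilon_0$ and
$\sum_{i \ge 0}\epsilon_i$. So only the smaller depths are of interest.
\end{discussionbox}

\begin{notationbox}\label{notation:elements}
From now on, fix an integer $p$ with $1 \le p \le n-1$. Choose
$x_1,\dots,x_p,z_1,\dots,z_p \in \frakn$ so that any $p$ of these $2p$ elements
form a $Q$-regular sequence. This is done one element at a time, by avoiding the
minimal primes of all ideals of $Q$ generated by fewer than $p$ of the earlier
elements.

Let $Y$ be a set of at most $p$ of these elements. A module $X$ has
\define{type} $Y$ if it is perfect and its support is $V(Y)$, so that
$\codim X = |Y|$. If $|Y|<p$ and $y \notin Y$ is another of the elements, then
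$y$ is a nonzerodivisor on $X$, the module $X/yX$ has type $Y \cup \{y\}$, and
$\beta(X/yX) = 2\beta(X)$.
\end{notationbox}

The modules of finite projective dimension are handled as in
\cite[\S\S 2, 3]{BEKS}. We recall the argument.

\begin{lemma}\label{lemma:perfect}
For all positive rational numbers $c_1,\dots,c_p$, there is a perfect module of
codimension $p$ whose rank sequence is a positive multiple of
$\sum_{i=1}^p c_i\epsilon_i$.
\end{lemma}

\begin{proof}
Let $\delta_0<\dots<\delta_p$ be integers. The Eisenbud--Schreyer construction
works over $\ZZ$; see \cite[\S 5]{ES}, \cite[Remark~10.2]{tensor} and
\cite[\S 2]{BEKS}. It gives a nonzero graded module $L$ over
$A = \ZZ[t_1,\dots,t_p]$ which is free of finite rank over $\ZZ$ and has a free
resolution $G$ of length $p$ with $G_k$ generated in degree $\delta_k$. By
\cite{HK}, the ranks of the $G_k$ are proportional to the numbers
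$\prod_{j \ne k} |\delta_j-\delta_k|^{-1}$. Map $A$ to $Q$ by $t_i \mapsto x_i$.
Since $L$ is filtered by copies of $A/(t_1,\dots,t_p)$ and $x_1,\dots,x_p$ is a
regular sequence, $G \otimes_A Q$ is a minimal free resolution of
$L \otimes_A Q$. This module is filtered by copies of $Q/(x_1,\dots,x_p)$, so it
is perfect of codimension $p$.

Fix $1 \le i \le p$, and take $\delta_k = kt$ for $k<i$ and
$\delta_k = (k-1)t+1$ for $k \ge i$. As $t \to \infty$, the numbers above for
$k=i-1$ and $k=i$ are asymptotic to one positive multiple of $t^{1-p}$, and the
others are $O(t^{-p})$. So the rescaled Betti sequences tend to
$\epsilon_{i-1}+\epsilon_i$, and the rescaled rank sequences, which lie in the
span of $\epsilon_1,\dots,\epsilon_p$, tend to $\epsilon_i$. For large $t$, the
vector $\sum c_i\epsilon_i$ is therefore a positive rational combination of the
$p$ rank sequences obtained in this way. Now take a direct sum.
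\end{proof}

\section{Nearly free Ulrich modules}
\label{section:nearlyfree}

A module need not contain a submodule of finite projective dimension whose
quotient has large codimension. The following invariant records whether it does,
and how small the resolution of such a submodule can be made.

\begin{definitionbox}\label{definition:lambda}
A submodule $K \subseteq X$ is \define{admissible} if $\pdim K \le p-1$ and
$\codim X/K \ge p$. (We allow $K=0$.) Let $\lambda(X)$ be the least integer $h$
with this property: for every ideal $I \subseteq \frakm$ of height at least $p$,
there is an admissible submodule $K$ of $X$ with $K \subseteq IX$ and
$\beta(K) \le h$. If there is no such $h$, put $\lambda(X) = \infty$.
\end{definitionbox}

\begin{proposition}\label{proposition:nearlyfree}
Let $\theta \in \{\frac1d, \frac{d-1}{d}\}$ and $\eta>0$. There exist a nonzero
maximal Cohen--Macaulay module $N$ without free summands and a free submodule
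$F \subseteq N$ such that
\[
\rank F = \rank N = \theta\, b_0(N) \qquad \text{and} \qquad
\lambda(N/F) \le \eta\, b_0(N).
\]
\end{proposition}

The proof takes up the rest of this section. We first collect the properties of
$\lambda$.

\begin{lemma}\label{lemma:lambda}
Let $0 \to X_1 \to X \to X_2 \to 0$ be an exact sequence.
\begin{enumerate}[\rm (a)]
\item Suppose that $\lambda(X_2)<\infty$. Let $K_1$ be an admissible submodule
of $X_1$, and let $I \subseteq \frakm$ have height at least $p$. Then $X$ has an
admissible submodule $K$ with $K_1 \subseteq K \subseteq K_1+IX$ and
$\beta(K/K_1) \le \lambda(X_2)$.
\item $\lambda(X) \le \lambda(X_1)+\lambda(X_2)$.
\item If $\codim X \ge p$, then $\lambda(X)=0$. If $X$ is perfect, then
$\lambda(X) \le 2^p\beta(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\overline X = X/K_1$ and $\overline X_1 = X_1/K_1$. The ideal
$I' = I \cdot \ann \overline X_1$ has height at least $p$. By the Artin--Rees
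lemma, there is an $s \ge 1$ with
$(I')^s\overline X \cap \overline X_1 \subseteq I'\overline X_1 = 0$. Hence
$\overline X \to X_2$ maps $(I')^s\overline X$ isomorphically onto $(I')^sX_2$.
Choose an admissible submodule $K_2$ of $X_2$ with $K_2 \subseteq (I')^sX_2$ and
$\beta(K_2) \le \lambda(X_2)$. Lift it to $(I')^s\overline X$, and let $K$ be
the preimage of the lift in $X$. Then $K \subseteq K_1+IX$, and the exact
sequences
\[
0 \to K_1 \to K \to K_2 \to 0, \qquad
0 \to X_1/K_1 \to X/K \to X_2/K_2 \to 0
\]
show that $K$ is admissible.

(b) We may assume that the right side is finite. Apply (a) with
$K_1 \subseteq IX_1$ and $\beta(K_1) \le \lambda(X_1)$, and use
$\beta(K) \le \beta(K_1)+\beta(K/K_1)$.

(c) If $\codim X \ge p$, take $K=0$. Suppose that $X$ is perfect of codimension
$k<p$, with minimal free resolution $G$. Since $X$ is Cohen--Macaulay, the grade
of $I$ on $X$ is $\dim X - \dim X/IX \ge p-k$. Choose an $X$-regular sequence
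$y_1,\dots,y_{p-k}$ in $I$, and put $K = (y_1,\dots,y_{p-k})X$. Then $X/K$ has
codimension $p$, and is resolved by the tensor product $G'$ of $G$ with the
Koszul complex on the $y_i$. The inclusion $G \subseteq G'$ lifts $X \to X/K$,
so a shift of $G'/G$ is a free resolution of $K$. It has length $p-1$ and total
rank $(2^{p-k}-1)\beta(X)$.
\end{proof}

All of our modules will be transported from $S = \ZZ[u,v]$. For $q \ge 2$, let
$J$ be the $q \times q$ matrix with $Je_k = e_{k+1}$ for $0 \le k \le q-2$ and
$Je_{q-1}=0$, where $e_0,\dots,e_{q-1}$ is the standard basis. Define
\[
\varphi_q = u - vJ, \qquad \psi_q = \sum_{k=0}^{q-1} u^{q-1-k}v^kJ^k,
\qquad \text{so that} \qquad \varphi_q\psi_q = \psi_q\varphi_q = u^q.
\]
If $W$ is an $R$-module on which $u$ and $v$ act as commuting $R$-linear maps,
we write $\varphi_q^W$ and $\psi_q^W$ for the resulting endomorphisms of $W^q$.

\begin{lemma}\label{lemma:transport}
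Suppose that $u$ is injective on $W$ and that $v$ is injective on $W/uW$. Then
there are exact sequences of $R$-modules
\[
0 \to W/u^qW \to \coker\varphi_q^W \to C \to 0, \qquad
0 \to (W/u^qW)^{q-1} \to \coker\psi_q^W \to C' \to 0,
\]
in which each of $C$ and $C'$ has a filtration with $\binom q2$ factors, all
isomorphic to $W/(u,v)W$.
\end{lemma}

\begin{proof}
We first work over $S$. Put $\overline S = S/(u^q)$. The first $q-1$ columns of
$\varphi_q$ are the syzygies of the monomials $u^kv^{q-1-k}$. So
$e_k \mapsto u^kv^{q-1-k}$ identifies $\coker\varphi_q$ with the ideal
$(u,v)^{q-1}\overline S$. This ideal contains
$v^{q-1}\overline S \cong \overline S$, with quotient
$T = (u,v)^{q-1}/(u^q,v^{q-1})$.

Next, $\psi_q$ induces an exact sequence
$0 \to \coker\varphi_q \to \overline S^{\,q} \to \coker\psi_q \to 0$. The last
coordinate of $\psi_q e_k$ is $u^kv^{q-1-k}$. Hence the projection of
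$\overline S^{\,q}$ onto its last coordinate is injective on $\coker\varphi_q$,
with image $(u,v)^{q-1}\overline S$. Its kernel $\overline S^{\,q-1}$ therefore
embeds in $\coker\psi_q$, with quotient $T' = S/(u,v)^{q-1}$.

Each of $T$ and $T'$ has a $\ZZ$-basis of $\binom q2$ monomials, and so is
filtered by $\binom q2$ copies of $S/(u,v)$. The Koszul complex shows that
$\Tor_1^S(S/(u,v),W)=0$. So the two exact sequences and the two filtrations
remain exact after applying $-\otimes_S W$.
\end{proof}

We will use Lemma~\ref{lemma:transport} three times. The first use produces a
large square matrix with entries in $\frakn$ whose cokernel is small outside
codimension $p$.

\begin{lemma}\label{lemma:ell}
For every $\eta>0$, there are an $m \ge 1$ and an $m \times m$ matrix $\ell$
with entries in $\frakn$, whose determinant is a power of $x_1$, with the
following property. The module $Q^m/\ell Q^m$ has a finite filtration in which
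every factor $X$ has type $Y$ for some $Y \subseteq \{x_1,\dots,x_p\}$, and the
sum of $\beta(X)$ over the factors with $|Y|<p$ is at most $\eta m$.
\end{lemma}

\begin{proof}
We prove by induction on $k=1,\dots,p$ the same statement with the conditions
$Y \subseteq \{x_1,\dots,x_k\}$ and $|Y|<k$. For $k=1$, take $m=1$ and
$\ell = x_1$; the sum is empty.

Let $k \ge 2$. Choose $q \ge \max(2,4/\eta)$, and let $\ell$ be an $m \times m$
matrix that works for $k-1$ and the bound $1/\binom q2$. Let $u$ and $v$ act on
$W = Q^m$ as $\ell$ and $x_k$. The map $u$ is injective because of its
determinant. The map $v$ is injective on every factor of $W/uW$, and hence on
$W/uW$. The matrix $\ell' = \ell - x_kJ$ of $\varphi_q^W$ has size $qm$, entries
in $\frakn$, and determinant $(\det \ell)^q$. By Lemma~\ref{lemma:transport},
its cokernel is filtered by $W/\ell^qW$ and $\binom q2$ copies of $W/(u,v)W$.

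The module $W/\ell^qW$ has projective dimension one and support $V(x_1)$. So it
has type $\{x_1\}$, and $\beta(W/\ell^qW) = 2m$. The module $W/(u,v)W$ is
filtered by the $X/x_kX$, where $X$ runs over the factors of $W/uW$. If $X$ has
type $Y$, then $X/x_kX$ has type $Y \cup \{x_k\}$, and it contributes
$2\beta(X)$ to the new sum exactly when $|Y|<k-1$. The new sum is therefore at
most $2m + \binom q2 \cdot 2m/\binom q2 = 4m \le \eta qm$.
\end{proof}

\begin{discussionbox}[Roots of $f$]\label{discussion:roots}
This is the generalized Clifford algebra construction of \cite{BaH,HUB}. Let
$R' = R \otimes_\ZZ \ZZ[\zeta]$, where $\zeta \in \mathbb C$ is a primitive
$d$th root of unity. It is a free $R$-module of finite rank. A \define{root} of
$g \in R$ is an endomorphism $\Gamma$ of a nonzero free $R'$-module $V$ of
finite rank such that $\Gamma V \subseteq \frakn V$ and $\Gamma^d = g$.

Given $a_0,\dots,a_{d-1} \in \frakn$, define endomorphisms of $(R')^d$ by
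$Ae_k = a_ke_{k+1}$ and $De_k = \zeta^ke_k$, with indices modulo $d$. Then
$DA = \zeta AD$ and $D^d=1$. If $\Gamma$ is a root of $g$, then it commutes with
$A$ and $D$ on $V \otimes_{R'} (R')^d$, and
\[
\big((\Gamma-A)D\big)^d = \prod_{k=0}^{d-1}(\Gamma-\zeta^kA)
= \Gamma^d-A^d = g - a_0\cdots a_{d-1}.
\]
So $(\Gamma-A)D$ is a root of $g-a_0\cdots a_{d-1}$. The zero map of $R'$ is a
root of $0$, and $-f$ is a sum of products of $d$ elements of $\frakn$. Hence
$f$ has a root. For any root $\Gamma$ of $f$, the pair $(\Gamma,\Gamma^{d-1})$
is a reduced matrix factorization over $R$, so Discussion~\ref{discussion:mcm}
applies to $\coker\Gamma$.

Finally, take $(a_0,\dots,a_{d-1}) = (z,\dots,z,0)$ with $z \in \frakn$. We see
that if $\Gamma$ is a root of $f$, then so is $(\Gamma-zJ)D$. Since $D$ is
invertible, the cokernel of this root is $\coker\varphi_d^V$, where $u$ and $v$
act on $V$ as $\Gamma$ and $z$.
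\end{discussionbox}

\begin{lemma}\label{lemma:goodroot}
There are a root $\Gamma$ of $f$, with cokernel $E$, and a constant $\kappa$
such that $\lambda(E \otimes_Q X) \le \kappa\,\beta(X)$ for every module $X$ of
type $Y \subseteq \{x_1,\dots,x_p\}$.
\end{lemma}

\begin{proof}
Start with any root $\Gamma_0$ of $f$, and put
$\Gamma_j = (\Gamma_{j-1}-z_jJ)D$ for $1 \le j \le p$. Let $\Gamma_j$ act on
$V_j$, and put $E_j = \coker\Gamma_j$. The map $\Gamma_{j-1}$ is injective, and
$z_j$ is a nonzerodivisor on the maximal Cohen--Macaulay module $E_{j-1}$. So
Lemma~\ref{lemma:transport} gives an exact sequence
\begin{equation}\label{eqn:Ej}
0 \to F_j \to E_j \to C_j \to 0,
\end{equation}
where $F_j = V_{j-1}/fV_{j-1}$ is a free $Q$-module and $C_j$ is filtered by
$\binom d2$ copies of $E_{j-1}/z_jE_{j-1}$.

Define $\kappa_0=0$ and $\kappa_j = 2^p\rank F_j + 2\binom d2\kappa_{j-1}$. We
claim that $\lambda(E_j \otimes X) \le \kappa_j\beta(X)$ whenever $X$ has type
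$Y \subseteq \{x_1,\dots,x_p,z_{j+1},\dots,z_p\}$ with $p-j \le |Y| \le p$. The
case $j=p$ proves the lemma.

If $|Y|=p$, then $\lambda(E_j \otimes X)=0$ by Lemma~\ref{lemma:lambda}(c). This
covers $j=0$. Let $j \ge 1$ and $|Y|<p$. Then $z_j$ is a nonzerodivisor on $X$,
and the claim for $j-1$ applies to $X/z_jX$. By \eqref{eqn:torvanishing}, both
$\Tor_1(E_{j-1}/z_jE_{j-1},X)$ and $\Tor_1(E_{j-1},X/z_jX)$ are the kernel of
$z_j$ on $E_{j-1} \otimes X$, and the second of them vanishes. Hence
\eqref{eqn:Ej} and the filtration of $C_j$ remain exact after tensoring with
$X$. Thus $E_j \otimes X$ is filtered by $F_j \otimes X$ and $\binom d2$ copies
of $E_{j-1} \otimes X/z_jX$. By Lemma~\ref{lemma:lambda}(b) and (c),
\[
\lambda(E_j \otimes X) \le 2^p(\rank F_j)\,\beta(X)
+ \tbinom d2\,\kappa_{j-1}\,\beta(X/z_jX) = \kappa_j\,\beta(X). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:nearlyfree}]
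Fix $\Gamma$, acting on $V$, together with $E$ and $\kappa$ as in
Lemma~\ref{lemma:goodroot}. Choose $\eta'>0$ with
$\binom d2\kappa\eta' \le \eta$, and let $\ell$ be an $m \times m$ matrix given
by Lemma~\ref{lemma:ell} for $\eta'$. Let $u$ and $v$ act on
$W = V \otimes_R R^m$ as $\Gamma \otimes 1$ and $1 \otimes \ell$, and let $w$ be
the rank of the free $R$-module $W$. Since $u^d=f$ and $d \ge 2$, the pair
$(\varphi_d^W,\psi_d^W)$ is a reduced matrix factorization of size $b=dw$. Put
$N = \coker\varphi_d^W$ if $\theta = \frac1d$, and $N = \coker\psi_d^W$
otherwise.

The map $u$ is injective, and $v$ is injective on $W/uW = E^m$ because
$\det\ell$ is a nonzerodivisor on $E$. Also $W/u^dW \cong Q^w$. By
Lemma~\ref{lemma:transport}, the module $N$ has a free submodule $F$ of rank $w$
in the first case and $(d-1)w$ in the second, such that $N/F$ is filtered by
$\binom d2$ copies of
\[
W/(u,v)W = E \otimes_Q (Q^m/\ell Q^m).
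\]
This module is killed by a power of $x_1$, so $\rank N = \rank F = \theta b$. By
\eqref{eqn:torvanishing}, it is filtered by the $E \otimes X$, where $X$ runs
over the factors in Lemma~\ref{lemma:ell}. The factors with $|Y|=p$ have
$\lambda(E \otimes X)=0$, and the others are controlled by
Lemma~\ref{lemma:goodroot}. So Lemma~\ref{lemma:lambda}(b) gives
\[
\lambda(N/F) \le \tbinom d2\,\kappa\,\eta' m \le \eta\, b. \qedhere
\]
\end{proof}

\section{Main result}
\label{section:main}

\begin{theorem}\label{theorem:main}
Let $1 \le p \le n-1$ and $\bw \in \WW$. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item Some positive multiple of $\bw$ is the rank sequence of a module $M$ of
depth $n-1-p$.
\item There are nonnegative rational numbers $c_0,\dots,c_p,s,t$, with
$c_1,\dots,c_{p-1}>0$ and $c_p+s+t>0$, such that
\[
\bw = c_0\epsilon_0 + \dots + c_p\epsilon_p + s\,\omega_p^- + t\,\omega_p^+ .
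\]
\end{enumerate}
If $c_0=0$ in {\rm (b)}, then $M$ can be chosen to be Cohen--Macaulay.
\end{theorem}

The substance is in (b)~$\Rightarrow$~(a). We will take a finite resolution
from Lemma~\ref{lemma:perfect} and exchange its last free module for the dual of
a nearly free module from \S\ref{section:nearlyfree}. The next statement bounds
the effect of this exchange on the other terms. Its proof ends with a duality
argument familiar from the theory of maximal Cohen--Macaulay
approximations~\cite{AB}.

\begin{proposition}\label{proposition:exchange}
Let $N$ be a nonzero maximal Cohen--Macaulay module without free summands, and
let $F \subseteq N$ be a free submodule with $h = \lambda(N/F)<\infty$. Let
$M_0$ be a perfect module of codimension $p$ with $b_p(M_0) = \rank F$. Then
there is a Cohen--Macaulay module $M$ of codimension $p$ such that
\[
\Omega^pM \cong N^* \qquad \text{and} \qquad
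|b_i(M)-b_i(M_0)| \le h \quad \text{for } 0 \le i \le p-1.
\]
\end{proposition}

\begin{proof}
Let $G$ be the minimal free resolution of $M_0$, and identify $G_p^*$ with $F$.
Since $M_0$ is perfect, $G^*$ is a minimal free resolution of $\Ext^p(M_0,Q)$,
which has codimension $p$. So the image $K_1$ of $G_{p-1}^* \to F$ is an
admissible submodule of $F$, and $b_i(K_1) = b_{p-1-i}(M_0)$ for
$0 \le i \le p-1$. By Lemma~\ref{lemma:lambda}(a), there is an admissible
submodule $K$ of $N$ with $K_1 \subseteq K$ and $\beta(K/K_1) \le h$. The long
exact sequence of $\Tor$ gives $|b_i(K)-b_i(K_1)| \le h$ for all $i$.

Let $P$ be the minimal free resolution of $K$. We have an exact sequence
\[
0 \to P_{p-1} \to \dots \to P_0 \to N \to N/K \to 0.
\]
It can be used to compute $\Ext^\bullet(N/K,Q)$, because $\Ext^i(N,Q)=0$ for
$i \ge 1$. As $\codim N/K \ge p$, we have $\Ext^i(N/K,Q)=0$ for $i<p$. So with
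$M = \Ext^p(N/K,Q)$, the sequence
\begin{equation}\label{eqn:dual}
0 \to N^* \to P_0^* \to \dots \to P_{p-1}^* \to M \to 0
\end{equation}
is exact. The image of $N^*$ lies in $\frakm P_0^*$, since $N^*$ has no free
summands, and the maps between the $P_i^*$ have entries in $\frakm$. Hence
\eqref{eqn:dual} is the start of a minimal free resolution of $M$. This shows
that $\Omega^pM \cong N^*$, in particular that $M \ne 0$, and that
$b_i(M) = b_{p-1-i}(K)$ for $0 \le i \le p-1$. The bound on the Betti numbers
follows.

Finally, $M$ is killed by $\ann(N/K)$, so $\dim M \le n-1-p$. The depth lemma
applied to \eqref{eqn:dual} gives $\depth M \ge n-1-p$. Thus $M$ is
Cohen--Macaulay of codimension $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
(a)~$\Rightarrow$~(b). This is essentially in \cite[\S 5]{BEKS}. Let $M$ be any
module with $\depth M \ge n-1-p$. Then $\Omega^pM \cong Q^{c_p} \oplus N$, where
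$N$ is zero or is maximal Cohen--Macaulay without free summands. Put
$c_i = r_i(M)$ for $i<p$. By \eqref{eqn:theta},
\begin{equation}\label{eqn:decomposition}
r(M) = c_0\epsilon_0 + \dots + c_p\epsilon_p + b_0(N)\,\omega_p(\theta)
\qquad \text{with} \qquad \tfrac1d \le \theta \le \tfrac{d-1}{d},
\end{equation}
and $\omega_p(\theta)$ is a convex combination of $\omega_p^-$ and $\omega_p^+$.
If $\depth M = n-1-p$, then $\pdim M \ge p$ by the Auslander--Buchsbaum formula.
So $\Omega^1M,\dots,\Omega^pM$ are nonzero submodules of free modules, and have
positive rank. This gives the strict inequalities.

(b)~$\Rightarrow$~(a). Adding a free summand changes neither the depth of $M$
nor $r_i(M)$ for $i \ge 1$. So it is enough to find a Cohen--Macaulay module
when $c_0=0$. Let $\mathcal C$ be the set of positive rational multiples of the
rank sequences of Cohen--Macaulay modules of codimension $p$. Taking direct sums
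shows that $\mathcal C$ is closed under addition. Since $c_1,\dots,c_{p-1}$ can
be shared out among the nonzero terms of $c_p\epsilon_p+s\omega_p^-+t\omega_p^+$,
it suffices to prove that
\[
\sum_{i=1}^{p-1} c_i\epsilon_i + \omega \in \mathcal C
\qquad \text{for all } c_1,\dots,c_{p-1} \in \QQ_{>0} \text{ and }
\omega \in \{\epsilon_p,\omega_p^-,\omega_p^+\}.
\]
For $\omega = \epsilon_p$, this is Lemma~\ref{lemma:perfect}. So let
$\omega = \omega_p(\theta)$ with $\theta \in \{\frac1d,\frac{d-1}{d}\}$, and put
\[
\Delta = \Big\{(c_1,\dots,c_{p-1}) \in \QQ^{p-1} :
\sum_{i=1}^{p-1} c_i\epsilon_i + \omega \in \mathcal C\Big\}.
\]
This set is closed under rational convex combinations.

Fix $c \in \QQ_{>0}^{p-1}$ and $\eta>0$. Take $F \subseteq N$ as in
Proposition~\ref{proposition:nearlyfree}. By Lemma~\ref{lemma:perfect}, there is
a perfect module $M_0$ of codimension $p$ with
\[
r(M_0) = b\Big(\sum_{i=1}^{p-1}c_i\epsilon_i + \theta\epsilon_p\Big)
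\]
for some positive rational number $b$. Replacing $M_0$ and the pair
$F \subseteq N$ by direct sums of copies of themselves, we may assume that
$b = b_0(N)$. The bound $\lambda(N/F) \le \eta b$ persists, by
Lemma~\ref{lemma:lambda}(b). Now $b_p(M_0) = \theta b = \rank F$, so
Proposition~\ref{proposition:exchange} provides a Cohen--Macaulay module $M$ of
codimension $p$. Since $\Omega^pM \cong N^*$, the sequences $r(M)$ and $b\omega$
agree in all positions $\ge p$. Both $M$ and $M_0$ have rank zero, so for each
of them $r_i$ is the alternating sum $b_{i-1}-b_{i-2}+\dots \pm b_0$. Hence
$|r_i(M)-bc_i| \le p\eta b$ for $1 \le i \le p-1$. Dividing by $b$, we obtain a
point of $\Delta$ within $p\eta$ of $c$ in every coordinate.

If $p=1$, this shows that $\Delta$ is nonempty, and we are done. If $p \ge 2$,
it shows that every point of $\QQ_{>0}^{p-1}$ is a limit of points of $\Delta$.
Any $c \in \QQ_{>0}^{p-1}$ lies in the interior of a simplex with vertices in
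$\QQ_{>0}^{p-1}$, and it stays there when the vertices are moved to sufficiently
close points of $\Delta$. By convexity, $c \in \Delta$.
\end{proof}

\begin{corollary}\label{corollary:conjecture}
Let $Q$ be a hypersurface ring of embedding dimension $n \ge 2$ and multiplicity
$d \ge 2$.
\begin{enumerate}[\rm (a)]
\item For $1 \le p \le n-1$, the Betti sequences of the modules of depth $n-1-p$
are, up to positive multiples, exactly the sequences $\Sigma\bw$ with $\bw$ as
in Theorem~\ref{theorem:main}{\rm (b)}. In particular, $\BB(Q)$ depends only on
$n$ and $d$.
\item The cone $\BB(Q)$ has dimension $n+1$, and its closure is spanned by the
vectors \eqref{eqn:rays}.
\item The closure of the subcone generated by the modules of finite length is
spanned by the vectors \eqref{eqn:rays} other than $\epsilon_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from $b(M) = \Sigma\,r(M)$, with
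Discussion~\ref{discussion:mcm} accounting for depth $n-1$. Now take $p=n-1$. By
\eqref{eqn:sigma}, the vectors \eqref{eqn:rays} are the images under $\Sigma$ of
$\epsilon_0,\dots,\epsilon_p,\omega_p^-,\omega_p^+$. They span the
$(n+1)$-dimensional space of sequences that are constant from position $n$ on,
and the cone that they generate is closed. This cone contains $\BB(Q)$, because
\eqref{eqn:decomposition} holds for every module. By the theorem, every
combination with strictly positive coefficients lies in $\BB(Q)$. This proves
(b). The same argument with $c_0=0$ proves (c), since a Cohen--Macaulay module
of depth zero has finite length.
\end{proof}

\begin{remarkbox}[Extremality]
The vectors \eqref{eqn:rays} satisfy one linear relation. It equates the
difference of the last two with $\frac{d-2}{d}\epsilon_{n-2}$, which is
$\frac{d-2}{d}$ times an alternating sum of the first $n-1$. If $n \ge 3$ and
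$d \ge 3$, at least two coefficients of each sign occur in this relation. So all
$n+2$ rays are extremal, as the conjecture predicts. In the remaining cases the
last vector is redundant: for $d=2$ it equals the preceding one, and for $n=2$
it exceeds that one by a nonnegative multiple of $\epsilon_0$.
\end{remarkbox}

\begin{remarkbox}[Completion]
Parts (b) and (c) of Corollary~\ref{corollary:conjecture} also hold for a local
ring that becomes a hypersurface ring only after completion. Indeed, completion
preserves Betti numbers, the two rings have the same modules of finite length,
and the ray $\epsilon_0$ comes from a free module.
\end{remarkbox}

\section{An example}
\label{section:example}

Take $n=d=3$ and $p=2$, so that $Q$ is a triple point of a surface, possibly
non-isolated or non-reduced. If $M$ has finite length, then
\eqref{eqn:decomposition} gives
\[
b(M) = (c_1,\ c_1+c_2+b\theta,\ c_2+b,\ b,\ b,\ \dots), \qquad
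\tfrac13 \le \theta \le \tfrac23 .
\]
By Theorem~\ref{theorem:main}, a rational sequence $(b_0,b_1,b_2,b_3,b_3,\dots)$
is therefore a positive multiple of the Betti sequence of a nonzero module of
finite length if and only if
\[
b_0>0, \qquad b_2>0, \qquad b_2 \ge b_3, \qquad
\tfrac13 b_3 \le b_0-b_1+b_2 \le \tfrac23 b_3 .
\]
For instance, the residue field has Betti sequence $(1,3,4,4,\dots)$ and rank
sequence $\epsilon_1+2\omega_2^-+2\omega_2^+$.

We now follow the construction towards the two infinite rays. For $m \ge 2$, let
$\ell$ be the $m \times m$ matrix $x_1-x_2J$. By Lemma~\ref{lemma:transport},
$Q^m/\ell Q^m$ contains $Q/(x_1^m)$, with a quotient of finite length. So the
sum in Lemma~\ref{lemma:ell} equals $2$, however large $m$ is. Let $\Gamma$ and
$\kappa$ be as in Lemma~\ref{lemma:goodroot}, and let $a$ be the size of
$\Gamma$ as a matrix over $R$. The matrix factorization in the proof of
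Proposition~\ref{proposition:nearlyfree} is
\[
\varphi = \begin{pmatrix} \Gamma & 0 & 0 \\ -\ell & \Gamma & 0 \\
0 & -\ell & \Gamma \end{pmatrix}, \qquad
\psi = \begin{pmatrix} \Gamma^2 & 0 & 0 \\ \Gamma\ell & \Gamma^2 & 0 \\
\ell^2 & \Gamma\ell & \Gamma^2 \end{pmatrix},
\]
with blocks of size $w=am$. The two cokernels have ranks $w$ and $2w$, and both
satisfy $\lambda(N/F) \le 6\kappa$. The module $Q/(x_1,x_2)^k$ is perfect, with
Betti sequence $(1,k+1,k,0,\dots)$. Using it as $M_0$ in
Proposition~\ref{proposition:exchange}, with $k=w$ and $k=2w$, we get modules of
finite length with Betti sequences
\[
(g,\ g+w,\ 3w,\ 3w,\ \dots) \qquad \text{and} \qquad
(g',\ g'+2w,\ 3w,\ 3w,\ \dots),
\]
where $1 \le g,g' \le 1+6\kappa$. The numbers of generators stay bounded as
$m \to \infty$, so the rays converge to those of $(0,\frac13,1,1,\dots)$ and
$(0,\frac23,1,1,\dots)$. Neither limit contains a nonzero Betti sequence, since
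its initial entry is zero.

\section{Questions}

\begin{enumerate}[1.]
\item Our proof gives little control over the multiple in
Theorem~\ref{theorem:main}. The rays do not depend on $f$, but the smallest
module on a ray may, since the possible ranks of Ulrich modules do. Can the
least multiple be bounded in terms of the ray and the least rank of an Ulrich
module?

\item Suppose that $Q$ is a standard graded hypersurface ring of positive
dimension and degree at least three. Its cone of graded Betti tables has
extremal rays that are not pure~\cite[\S 1]{BBEG}. What are its extremal rays?

\item Over a complete intersection of codimension at least two, a maximal
Cohen--Macaulay module can have unbounded Betti numbers. Is there an analogue of
Proposition~\ref{proposition:nearlyfree} with a prescribed Betti sequence, up to
scalar multiple? This would be a first step towards reducing the cone of such a
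ring to the cone of its maximal Cohen--Macaulay modules.
\end{enumerate}

\end{document}
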